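\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Unconditionally positive integration of the master equation
to arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bolley and Crouzeix, a Runge-Kutta method that keeps
probabilities nonnegative for every master equation and every time increment
is at most of first order. We show that this barrier disappears when the
number $N$ of states is fixed, and find the cost of passing it. For each order
$q$ we construct a linear scheme, independent of the transition rates, whose
step matrix is stochastic for all time increments. Its $\ell^1$ error after
$M$ steps is at most $M^{-q}$, whatever the rates and the increment, and it
converges to the exact stationary and quasi-stationary distributions. A step
consists of $O(N)$ backward Euler substeps with a single matrix, or
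$O(\sqrt N)$ under detailed balance. Both counts are optimal up to constant
factors, already at second order.
\end{abstract}

\maketitle

Most master equations met in physics, chemistry and biology have to be solved
numerically, and many of them are stiff. For a process with $N$ states and
time-independent rates $W_{i,j}$ (from $j$ to $i$), the master equation (ME)
reads
\begin{equation}
\dot p=Sp ,\qquad S_{i,j}=W_{i,j}\;\;(i\ne j),\qquad
S_{j,j}=-w_j\equiv-\sum_{i\neq j}W_{i,j}.
\label{me}
\end{equation}
Standard explicit methods need a time increment
$\Delta t\lesssim1/\max_jw_j$. Dickman \cite{dickman} relaxed this restriction
with first- and second-order formal integration (FI) schemes, which treat the
loss term exactly, and gave iterations for the stationary and quasi-stationary
distributions. The FI schemes are inexpensive and positive, but their accuracy
still depends on the rates. Take two states, with $W_{1,0}=\lambda$,
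$W_{0,1}=\mu$, and $p=(1,0)$. As $\Delta t\to\infty$, one first-order step
gives $(0,\lambda/\mu)$ and one second-order step gives $(1,0)$, while the
exact solution tends to $(\mu,\lambda)/(\lambda+\mu)$.

Ideally the step would be a stochastic matrix for every $\Delta t$, with an
error that does not involve the rates. Backward Euler has a stochastic step,
but Bolley and Crouzeix \cite{bc} proved that no rational scheme of higher
order is positive for all increments and all systems. Later work has accepted
this limit. Strong-stability-preserving methods restrict the increment; with
$s$ stages and second order the best guarantee is
$\Delta t\max_jw_j\le2s$ \cite{wyz}. Modified Patankar schemes
\cite{bdm,ot} are positive, conservative and of any order, but their step is
nonlinear in $p$, their stability theory is local \cite{ikm}, and some have
spurious fixed points \cite{ikms}. Other recent approaches confine $\Delta t$
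to a window \cite{itkin}, or clip and rescale the solution \cite{sandu}. As for
accuracy, uniformization \cite{gm} has a cost proportional to $t\max_jw_j$,
while error bounds for rational and contour-integral approximations require
information on the resolvent of the particular generator \cite{mmb,bgt}.

The proof of Bolley and Crouzeix uses systems of unbounded size. Here we ask
what is possible for a given $N$, with arbitrary rates. Let ${\cal G}_N$ be the
set of all generators on $N$ states, and ${\cal D}_N$ the closure of the set of
those that satisfy detailed balance with respect to a strictly positive
distribution. The class ${\cal D}_N$ contains every one-step
(birth-and-death) process, with or without absorbing states. Put
\begin{equation}
\Lambda=N\;\;\text{for }{\cal G}_N,\qquad
\Lambda=\sqrt N\;\;\text{for }{\cal D}_N .
\end{equation}
We write $\|\cdot\|$ for the $\ell^1$ norm and the induced matrix norm.
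Inequalities between matrices are entrywise.

A \emph{rational scheme} is $p\mapsto R(\Delta t\,S)p$, with $R$ a real
rational function. Any $s$-stage Runge-Kutta or Rosenbrock method, applied to
Eq.~(\ref{me}), has this form with $R$ of degree at most $s$. The scheme has
\emph{order} $q$ if $R(z)=e^z+O(z^{q+1})$. It is \emph{unconditionally
positive} on a class if $R(S)$ is defined and nonnegative for all $S$ in that
class. (Both classes are cones, so $\Delta t$ can be absorbed in $S$.) Since
$R(0)=1$, the matrix $R(S)$ is then stochastic. Our schemes have the form
\begin{equation}
R(z)=\sum_{k=1}^{s}\gamma_k\,(1-z/\beta)^{-k},\qquad\beta>0 .
\label{form}
\end{equation}
One takes $s$ successive backward Euler substeps of length $\Delta t/\beta$,
all with the same matrix, and combines the results with real weights
$\gamma_k$. We prove two theorems.

\medskip\noindent
{\bf Theorem 1.} \emph{For each $q\ge2$ there is a constant $C_q$ with the
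following property. For each $N\geq2$ and each of the two classes, there is a
scheme (\ref{form}) of order $q$ with $s\le C_q\Lambda$, such that for every
$S$ in the class and every $\Delta t>0$ the matrix $T=R(\Delta t\,S)$
satisfies:}

(a) \emph{$T$ is stochastic.}

(b) \emph{$\|T^M-e^{M\Delta t\,S}\|\le M^{-q}$ for all $M\ge1$.}

(c) \emph{$T^Mp$ converges to the exact long-time limit of the ME. If there is
one absorbing state, and the other states communicate, then $T^Mp$ conditioned
on survival converges to the exact quasi-stationary distribution, for every
distribution $p$ not concentrated on the absorbing state.}

\medskip\noindent
{\bf Theorem 2.} \emph{There is an absolute constant $c>0$ such that a
rational scheme of order at least two and degree $s$ has $s\ge cN$ if it is
unconditionally positive on ${\cal G}_N$, and $s\ge c\sqrt N$ if it is so on
the one-step processes with $N$ states. The same bounds hold for any real
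rational $R$, positive or not, with $\|R(S)-e^S\|\le1/4$ throughout the
respective class.}

\medskip
Thus, at any fixed order $q\geq2$, the least number of stages compatible with
unconditional positivity is $\Theta(N)$ in general and $\Theta(\sqrt N)$ under
detailed balance. The Bolley-Crouzeix barrier is the limit $N\to\infty$.

The construction rests on two inequalities. With $n=N-1$,
\begin{align}
(n-S)\,e^S&\ge0, && S\in{\cal G}_N, \label{in1}\\
[(A-S)^2+n]\,e^S&\ge0, && S\in{\cal D}_N,\;\;A\text{ real}. \label{in2}
\end{align}
The first is the steepest increase property, conjectured by O'Cinneide
\cite{oc} and proved by Yao \cite{yao} (see also \cite{hhht}). Yao's theorem
states that if $f$ is the density of the absorption time of a Markov process
with $N$ transient states, then $f(t)/t^{N-1}$ is nonincreasing. To obtain
Eq.~(\ref{in1}), let $S$ be irreducible, start in state $j$, and add absorption
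from state $i$ at rate $\delta$. As $\delta\to0$, $f(t)/\delta$ tends to
$(e^{tS})_{i,j}$, so $t^{-n}(e^{tS})_{i,j}$ is nonincreasing. Now differentiate
at $t=1$, and note that irreducible generators are dense in ${\cal G}_N$.

Equation (\ref{in2}) follows from the divided-difference criterion of Micchelli
and Willoughby \cite{mw,bh}; we include a short derivation. By continuity we
may assume detailed balance. Each principal submatrix $B$ of $S$ is then
diagonally similar to a symmetric matrix with nonpositive eigenvalues. Hence
$[(z-B)^{-1}]_{j,j}$ is a nonnegative combination of terms $(z-\omega)^{-1}$
with $\omega\le0$. For $i\ne j$,
\[
[(z-B)^{-1}]_{i,j}=\sum_{k\ne j}[(z-B')^{-1}]_{i,k}\,W_{k,j}\,
[(z-B)^{-1}]_{j,j},
\]
where $B'$ is $B$ with state $j$ deleted. By induction, every entry of
$(z-S)^{-1}$ is a nonnegative combination of products
$\prod_{l=0}^k(z-\omega_l)^{-1}$ with $k\le n$ and $\omega_l\le0$. By Cauchy's
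formula, every entry of $f(S)$, for a real entire function $f$, is the same
combination of divided differences
$f[\omega_0,\dots,\omega_k]=f^{(k)}(\omega)/k!$, with $\omega\le0$. For
$f(z)=[(A-z)^2+n]e^z$ and $k\le n$ we have
$f^{(k)}(z)=[(z-A+k)^2+n-k]e^z\ge0$, which proves Eq.~(\ref{in2}).

These inequalities also limit how fast a solution can vary. The columns of
$Se^S$ sum to zero, so Eq.~(\ref{in1}) gives $\|Se^S\|\le2n$. For
$S\in{\cal D}_N$, let $u,u',u''$ be corresponding entries of $e^S$, $Se^S$ and
$S^2e^S$. Since Eq.~(\ref{in2}) holds for all $A$, we have $u''+nu\geq0$ and
$u'^2\le u(u''+nu)$. Along a column, $\sum u=1$ and $\sum u''=0$, so the
Schwarz inequality gives $\|Se^S\|\le\sqrt n$. Writing
$S^ke^{tS}=(Se^{tS/k})^k$, we find in both classes
\begin{equation}
\|S^ke^{tS}\|\le(2k\Lambda/t)^k,\qquad t>0,\;\;k\geq1 .
\label{smooth}
\end{equation}

We now build the scheme. For $0<\epsilon\le1$ and
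$A\ge2\Lambda/\sqrt\epsilon$, let
\begin{equation}
P(z)=\frac{(1-z/A)^2+\epsilon}{1+\epsilon}.
\end{equation}
On ${\cal G}_N$ we have $A/2\ge n$, so Eq.~(\ref{in1}), applied to $S/2$, gives
$(1-S/A)^2e^S=[(1-S/A)e^{S/2}]^2\ge0$. On ${\cal D}_N$, Eq.~(\ref{in2}) gives
$(1-S/A)^2e^S\ge-(n/A^2)e^S\geq-(\epsilon/4)e^S$. In either case
$P(S)e^S\ge(\epsilon/4)e^S$. We average over a random time $\tau>0$, with
probability density $\rho$, and define
\begin{equation}
R(z)=\langle P(\tau z)\,e^{\tau z}\rangle
\equiv\int_0^\infty P(\tau z)\,e^{\tau z}\rho(\tau)\,d\tau .
\label{defR}
\end{equation}
Suppose that $\rho(\tau)$ is $e^{-\beta\tau}$ times a polynomial of degree $m$.
From
\[
\int_0^\infty(\tau z)^j\tau^le^{-(\beta-z)\tau}d\tau
=\frac{(j+l)!\,z^j}{(\beta-z)^{j+l+1}}
\]
we see that $R$ has the form (\ref{form}), with $s\le m+1+\deg P$. Moreover,
\begin{equation}
R(S)\ge(\epsilon/4)\,\langle e^{\tau S}\rangle\ge0 .
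\label{pos}
\end{equation}
If $P(z)e^z=\sum_kd_kz^k/k!$, the scheme has order $q$ when
\begin{equation}
\langle\tau^k\rangle=1/d_k,\qquad k=0,\dots,q .
\label{mom}
\end{equation}
For $P=1$ these conditions would force $\tau$ to have zero variance. The factor
$P$ allows a spread of order $1/A$.

Densities this narrow are obtained from Laguerre polynomials $L_\ell$.
Concentrated densities with rational Laplace transforms are used in numerical
Laplace inversion \cite{cme}, and the case $r=2$ of the following device appears
in the work of Battagliola and Peralta \cite{bp}. The function
$v=y^{1/2}e^{-y/2}L_\ell(y)$ satisfies \cite{szego}
\[
v''+\left[\frac{2\ell+1}{2y}+\frac1{4y^2}-\frac14\right]v=0 .
\]
The bracket exceeds $1/4$ for $0<y\le2\ell$. By Sturm's comparison theorem,
every open interval of length $2\pi$ in $(0,2\ell)$ contains a zero of
$L_\ell$. So any interval $[y_0,y_0+2\pi r]\subset(0,2\ell]$ contains $r$ zeros
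$y_1,\dots,y_r$. Consider the probability density
\begin{equation}
Q(y)e^{-y},\qquad
Q(y)\propto\left[\frac{L_\ell(y)}{(y-y_1)\cdots(y-y_r)}\right]^2 .
\label{lag}
\end{equation}
The $\ell$-point Gauss-Laguerre rule has positive weights and is exact through
degree $2\ell-1$. The polynomial $Q$ has degree $2\ell-2r$ and vanishes at all
nodes except $y_1,\dots,y_r$. Therefore \emph{the moments of (\ref{lag}),
through order $2r-1$, are those of a probability distribution on
$\{y_1,\dots,y_r\}$.}

To solve Eq.~(\ref{mom}), let $\xi=A(\tau-1)$. The conditions become
\[
\langle\xi^k\rangle=m_k\equiv
A^k\sum_{j=0}^k(-1)^{k-j}\binom kj\frac1{d_j},\qquad k=0,\dots,q .
\]
Here $d_j=h(j/A)$, with $h(t)=[(1-t)^2+\epsilon-t/A]/(1+\epsilon)$. Thus $m_k$
is the $k$th derivative of $1/h$ at some point of $[0,k/A]$. As $\epsilon$ and
$1/A$ tend to zero, $1/h\to(1-t)^{-2}$ uniformly on a complex neighborhood of
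$0$, and so $m_k\to(k+1)!$. These limits are the moments of the density
$\xi e^{-\xi}$. Its $(q+1)$-point Gauss rule has nodes $\xi_0,\dots,\xi_q>0$ and
positive weights, which solve the nonsingular Vandermonde system
\begin{equation}
\sum_{i=0}^qc_i\,\xi_i^k=(k+1)!,\qquad k=0,\dots,q .
\label{vdm}
\end{equation}
There is therefore a $\delta>0$ such that the system keeps a positive solution
when its coefficients and right-hand sides are changed by at most $\delta$.

Let $r=q+2$. Fix $K$ so large that $|\xi^k-\xi_i^k|\le\delta$ on
$[\xi_i,\xi_i+2\pi r/K]$, for all $i,k\le q$. Then fix $\epsilon$ and
$A_0\ge\max_i\xi_i+2\pi r/K$ so that $d_k>0$ and $|m_k-(k+1)!|\le\delta$ for
all $k\le q$ and $A\ge A_0$. These choices depend only on $q$. For $A\ge A_0$
take $\beta=\ell=\lceil KA\rceil$. Let $\rho_i$ be the density of
$\tau=y/\beta$, where $y$ has the density (\ref{lag}) with
$y_0=\beta(1+\xi_i/A)$; note that $y_0+2\pi r\le2\ell$. Through order $2q+3$,
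the moments of $\xi$ under $\rho_i$ are those of a distribution on
$[\xi_i,\xi_i+2\pi r/K]$. By the choice of $\delta$, a combination
$\rho=\sum_ic_i\rho_i$ with positive coefficients satisfies Eq.~(\ref{mom}).
The condition for $k=0$ says that $\rho$ is normalized. The resulting scheme
has order $q$ and $s\le2\lceil KA\rceil$, and Eq.~(\ref{pos}) gives statement
(a). Since $\langle\xi^{2q+2}\rangle\le A_0^{2q+2}$, H\"older's inequality also
gives
\begin{equation}
\langle|\tau-1|^k\rangle\le(A_0/A)^k,\qquad k\le q+1 .
\label{conc}
\end{equation}

We turn to the error. Absorb $\Delta t$ in $S$, and put $E=e^S$ and
$\eta=\Lambda/A\le1$. In this paragraph and the next, constants depend only on
$q$. By Eq.~(\ref{smooth}),
$\|[P(\tau S)-1]e^{\tau S}\|\le4\eta+16\eta^2$ and
$\|e^{\tau S}-E\|\le\min\{2,2\Lambda|\ln\tau|\}\le4\Lambda|\tau-1|$. With
Eq.~(\ref{conc}) this yields
\begin{equation}
\|T-E\|\le C\eta .
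\label{e1}
\end{equation}
Next write $P(z)=\sum_{j=0}^2P_jz^j$, where $|P_j|\le2A^{-j}$. For $m\ge1$,
\[
TE^m=\sum_{j=0}^2P_j\,\langle\tau^jS^je^{(m+\tau)S}\rangle .
\]
In the $j$th term, expand the exponential about $\tau=1$ through order $q-j$.
The polynomial parts add up to $\Pi(S)E^{m+1}$, where $\Pi$ is the Taylor
polynomial of degree $q$ of $R(z)e^{-z}$. By the order conditions, $\Pi=1$.
Each remainder involves $S^{q+1}e^{tS}$ with $t\ge m$. Equations (\ref{smooth})
and (\ref{conc}) then give
\begin{equation}
\|(T-E)E^m\|\le C\Big(\frac\Lambda m\Big)^{q+1}
\sum_{j=0}^2A^{-j}\langle\tau^j|\tau-1|^{q+1-j}\rangle
\le C'\Big(\frac\eta m\Big)^{q+1}.
\label{e2}
\end{equation}

The passage to $M$ steps uses a halving argument familiar from parabolic
problems with rough data \cite{thomee}. Let $D_M=T^M-E^M$. Since $T$ and $E$
commute and have norm one, $\|D_aE^b\|\le a\|(T-E)E^b\|$. For $M\ge2$, take
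$a=\lfloor M/2\rfloor$ and $b=\lceil M/2\rceil$ in the identity
$D_{a+b}=D_aD_b+D_aE^b+D_bE^a$. Both $a$ and $b$ are at least $M/3$, so
Eqs.~(\ref{e1}) and (\ref{e2}) give
\[
\|D_1\|\le C_1\eta,\qquad
\|D_M\|\le\|D_a\|\,\|D_b\|+C_1\eta M^{-q}.
\]
Suppose $C_1\eta\le2^{-q-2}$. Then $\|D_M\|\le2C_1\eta M^{-q}$ by induction,
because $ab\ge M/2$ implies $4C_1^2\eta^2(ab)^{-q}\le C_1\eta M^{-q}$. In
particular $\|D_M\|\le M^{-q}$. All the requirements on $A$ are met by taking
it to be a large multiple of $\Lambda$, the multiple depending only on $q$.
This proves (b), with $s\le C_q\Lambda$.

The first part of (c) follows from (b), since $e^{tS}$ converges as
$t\to\infty$. Now suppose there is an absorbing state, and let $S'$ be the
irreducible block of $S$ on the other states. The quasi-stationary distribution
$\overline p$ is the positive eigenvector of $S'$. The corresponding block of
$T$ is $R(S')$, which also has $\overline p$ as an eigenvector. By
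Eq.~(\ref{pos}), all entries of $R(S')$ are strictly positive. Perron's theorem
shows that the normalized iterates of any nonzero nonnegative vector converge
to $\overline p$. This completes the proof of Theorem~1.

We next show that fewer stages do not suffice. From here on $c$ and $C$ denote
absolute positive constants. We may assume that $N$ is large, since $s\ge1$ in
any case.

Let $R$ have order at least two and be unconditionally positive on one-step
processes. Consider the pure birth process on $0,\dots,N-1$, with rate $w$ and
the last state absorbing. Starting from $0$, one step assigns to the states
$k\le N-2$ the probabilities
\begin{equation}
a_k(w)=w^kR^{(k)}(-w)/k! .
\end{equation}
Thus $0\le R\le1$ and $R^{(k)}\ge0$ on $(-\infty,0]$, for $k\le N-2$. The partial
sums $U_k=a_0+\dots+a_k$ satisfy $U_k(0)=1$ and
\begin{equation}
U_k'(w)=-w^kR^{(k+1)}(-w)/k! .
\label{Uk}
\end{equation}
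For $2\le k\le N-3$ we may therefore write $U_k(w)={\rm Prob}(Y_k>w)$, with
$Y_k$ a random variable in $(0,\infty]$. (This is Williamson's representation
of a multiply monotone function \cite{will}.) Since $R$ is rational and bounded
at $-\infty$, $R^{(j)}(-w)=O(w^{-j-1})$ for $j\geq1$. Repeated integration by
parts, with $R'(0)=R''(0)=1$, gives $\langle Y_k^{-1}\rangle=1/k$ and
$\langle Y_k^{-2}\rangle=1/[k(k-1)]$. So $k/Y_k$ has mean $1$ and variance
$1/(k-1)$.

Take $w=\lfloor(N-3)/2\rfloor$ and $d=\lceil4\sqrt w\rceil$. Chebyshev's
inequality gives $1-U_{w+d}(w)\le w/d^2\le1/16$ and
$U_{w-d}(w)\le2w/d^2\le1/8$. For $|l|\le m\equiv\lfloor(w-d)/2d\rfloor$, let
$b_l$ be the sum of $a_k(w)$ over the window $w-d<k-2dl\le w+d$. The windows
are disjoint and lie in $1\le k\le N-3$. We have $b_l\geq0$, $b_0\ge13/16$ and
$\sum_lb_l\le1$. The matrix $(b_{i-j})_{0\le i,j\le m}$ is thus strictly
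diagonally dominant, and has rank $m+1$.

On the other hand, $\sum_ka_ky^k=R(wy-w)$ is a rational function of $y$ of
degree $s$. Hence $a_k=u^{\rm T}B^{k-1}v$ for $k\geq1$, with some $s\times s$
matrix $B$ and vectors $u,v$. Summing over a window gives
$b_{i-j}=u^{\rm T}B^{2di}\,B^{2d(m-j)}v'$ for a fixed vector $v'$, so the rank
is at most $s$. Therefore $s\ge m+1\ge c\sqrt N$.

The bound $s\geq cN$ comes from a process on a ring. Let $R$ have order at
least two and be unconditionally positive on ${\cal G}_N$, and hence also on
generators with fewer states. Put $L=N-2$, $\alpha=2\pi/L$, and
$\lambda_k=e^{ik\alpha}-1$. Let the process jump from $j$ to $j+1$ (mod $L$) at
rate $w$, and let $\nu_w$ be the distribution after one step, starting from
$0$. Then
\begin{equation}
\sum_j\nu_w(j)\,e^{ik\alpha j}=R(w\lambda_k).
\label{four}
\end{equation}
We will show that $\nu_w$ must follow the rotation $j\approx w$ for a number of
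turns proportional to $N$.

Two facts are needed. First, adding absorption from all states at rate
$\kappa\ge0$ produces the eigenvalue $w\lambda_1-\kappa$. Since the eigenvalues
of a stochastic matrix lie in the unit disc, $R$ is regular and $|R|\le1$ in
the sector $\pi/2+\alpha/2\le\arg z\le\pi$. Second,
\begin{equation}
1-\nu_w(0)-\nu_w(1)\le w^2/2 .
\label{short}
\end{equation}
To see this, attach two further states, with transitions $0^*\to1^*\to2$ at
rate $w$, and start from $0^*$. One step gives these states the probabilities
$a_0(w)$ and $a_1(w)$. Identifying $0^*$ with $0$ and $1^*$ with $1$ maps the
new generator to the ring, so $\nu_w(0)+\nu_w(1)\ge U_1(w)$. Equation
(\ref{short}) now follows from Eq.~(\ref{Uk}), because $R'''\ge0$ implies
$R''\le1$ on the negative axis.

As a test function we use the real trigonometric polynomial
\begin{equation}
g(x)=(1+\sigma\sin x)\prod_{l=0}^52\sin\frac{x-l\alpha}2
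=\sum_{k=-4}^4g_ke^{ikx},
\end{equation}
with the real number $\sigma$ chosen so that
\begin{equation}
\sum_{k=1}^4g_k\lambda_k^2=0 .
\label{cancel}
\end{equation}
The real part of this sum is $[g(2\alpha)-2g(\alpha)+g(0)]/2=0$ for any
$\sigma$. The imaginary part, divided by $\alpha^2$, is affine in $\sigma$ with
coefficients continuous in $\alpha$. As $\alpha\to0$ it tends to $-2\sigma$,
since $[2\sin(x/2)]^6$ is even and
\[
\sin x\,[2\sin(x/2)]^6=14\sin x-14\sin2x+6\sin3x-\sin4x .
\]
Thus Eq.~(\ref{cancel}) has a solution with $|\sigma|\le1/2$ when $N$ is large.
Let $|x|_*$ be the distance from $x$ to the nearest multiple of $2\pi$. The
product form of $g$ shows that
\begin{equation}
g(x)\ge c|x|_*^6-C\alpha^6,\qquad
|g^{(m)}(x)|\le C(|x|_*+\alpha)^{6-m}\quad(m\le6),
\label{gb}
\end{equation}
and $|g^{(m)}|\le C4^m$ for all $m$. At the lattice points,
$g(\alpha j)=0$ for $j=0,\dots,5$. For all other $j$ (mod $L$) the product of
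the six sines is positive, and $g(\alpha j)\ge c(|\alpha j|_*+\alpha)^6$.

Define the real function $f_w(j)=\sum_kg_ke^{ik\alpha j-w\lambda_k}$. We claim
that, with $x=\alpha(j-w)$,
\begin{align}
f_w(j)&\ge c|x|_*^6-C\alpha^6w^3, && 1\le w\le\alpha^{-2}, \label{f1}\\
f_w(j)&\ge-C\alpha^6\big(w^3+w\,{\bf 1}_{j\ne0,1}\big), && 0<w\le1 .
\label{f2}
\end{align}
For the first, let $\theta=\alpha\sqrt w\in[\alpha,1]$ and
$\psi(y)=\exp[-w(e^{\alpha y}-1-\alpha y)]$, so that
$f_w(j)=\sum_kg_ke^{ikx}\psi(ik)$. On the disc $|y|\le8/\theta$ we have
$|\alpha y|\le8$ and $|\psi|\le C$. The Taylor coefficients of $\psi$ therefore
obey $\psi_0=1$ and $|\psi_m|\le C(\theta/8)^m$. Hence
\[
f_w(j)=\sum_{m\geq0}\psi_mg^{(m)}(x)
\ge g(x)-C\sum_{m=1}^5\theta^m(|x|_*+\theta)^{6-m}-C\theta^6 ,
\]
and Eq.~(\ref{f1}) follows from Eq.~(\ref{gb}) and Young's inequality.

For the second, write $f_w(j)=\sum_m(-w)^m\Delta_\alpha^mg(\alpha j)/m!$, where
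$\Delta_\alpha$ is the forward difference with step $\alpha$. Put
$X=|\alpha j|_*+\alpha$. Then $|\Delta_\alpha^mg|\le C\alpha^mX^{6-m}$ for
$m\le6$, and $|\Delta_\alpha^mg|\le C(4\alpha)^m$ for all $m$. If $j=0$ or $1$,
the terms with $m\le2$ vanish, and $|f_w(j)|\le C\alpha^6w^3$. For other $j$ we
use $f_w(j)\ge g(\alpha j)-Cw\alpha X^5$. This is at least $-Cw\alpha^6$ for
$2\le j\le5$, and at least $cX^6-Cw\alpha X^5\ge-C'(w\alpha)^6$ for the
remaining $j$. Equation (\ref{f2}) follows.

The order conditions enter through an exact sum rule. Let
\[
H(z)=R(z)\,e^{-z-(\alpha z)^4},\qquad
\Phi(w)=\sum_{k=-4}^4g_kH(w\lambda_k).
\]
In the sector $\pi/2+\alpha/2\le\arg z\le\pi/2+2\alpha$, which contains
$\lambda_1,\dots,\lambda_4$, we have
$|H|\le\exp(2\alpha|z|-\alpha^4|z|^4/2)\le C$. In particular $|\Phi|\le C$.
Because the order is at least two, $H=1+O(z^3)$ at the origin. By Cauchy's
theorem the integral ${\cal I}=\int(H-1)z^{-3}dz$, from $0$ to $\infty$, has
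the same value along every ray in the sector. Using $\sum_kg_k=g(0)=0$ and
Eq.~(\ref{cancel}), we obtain
\begin{equation}
\int_0^\infty\Phi(w)\,\frac{dw}{w^3}
=2\,{\rm Re}\Big[{\cal I}\sum_{k=1}^4g_k\lambda_k^2\Big]=0 .
\label{sum}
\end{equation}
For $w\le\alpha^{-2}$ we have $|e^{-w\lambda_k}|\le C$, and the factor
$e^{-(\alpha w\lambda_k)^4}$ differs from $1$ by at most $C(\alpha^2w)^4$. So
Eq.~(\ref{four}) gives $\Phi(w)=\sum_j\nu_w(j)f_w(j)+O(\alpha^6w^3)$. By
Eqs.~(\ref{short}) and (\ref{f2}), the range $w\le1$ contributes at least
$-C\alpha^6$ to the integral in Eq.~(\ref{sum}). The range $w\ge\alpha^{-2}$
contributes at least $-C\alpha^4$. Inserting Eq.~(\ref{f1}) in the remaining
range, we find
\begin{equation}
\int_1^{\alpha^{-2}}V(w)\,\frac{dw}{w^3}\le C\alpha^4,\qquad
V(w)\equiv\sum_j\nu_w(j)\,|\alpha(j-w)|_*^6 .
\label{V}
\end{equation}

It remains to count oscillations. By Eq.~(\ref{four}) and H\"older's
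inequality, $|R(w\lambda_1)-e^{i\alpha w}|\le V(w)^{1/6}$. Let
$J=\lfloor\delta/\alpha\rfloor$, with $\delta\le1/5$ a small constant. For
$1\le m\le J$, the intervals $|\alpha w-m\pi|\le\pi/3$ are disjoint and lie in
$[1,\alpha^{-2}]$. Call $m$ \emph{bad} if $(-1)^m{\rm Re}\,R(w\lambda_1)\le0$
throughout its interval. On such an interval $V\ge2^{-6}$, so each bad $m$
contributes at least $c\alpha^2/J^3$ to Eq.~(\ref{V}). The number of bad $m$ is
thus at most $C\alpha^2J^3\le C\delta^2J$, which is below $J/4$ for small
$\delta$. There remain at least $J/2-1$ pairs $(m,m+1)$ with neither member
bad, and they give as many sign changes of ${\rm Re}\,R(w\lambda_1)$. This is a
rational function of $w$ of degree at most $2s$. Hence $2s\ge J/2-1$, and
$s\ge cN$.

The last assertion of Theorem 2 is simpler. Suppose $\|R(S)-e^S\|\le1/4$. On
the ring, $|R(w\lambda_1)-e^{w\lambda_1}|\le1/4$, while
$|e^{w\lambda_1}|\ge e^{-1/2}$ for $w\le\alpha^{-2}$. So
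${\rm Re}\,R(w\lambda_1)$ alternates in sign at the points
$w=m\pi/\sin\alpha\le\alpha^{-2}$, of which there are at least $cN$. For the
birth process, the $a_k(w)$ are within $1/4$ of the Poisson probabilities in
$\ell^1$, and the Poisson mass outside the central window is at most $1/16$.
Thus $b_0-\sum_{l\ne0}|b_l|\ge7/8-1/4>0$, and the rank argument applies
unchanged. This completes the proof of Theorem 2.

As examples we give second-order, unconditionally positive schemes with
explicit stage counts, for $N\ge4$. In Eq.~(\ref{defR}) we may use any
polynomial $P$ with $P(0)=1$ and $P(S)e^S\ge0$ on the class. For $q=2$,
Eq.~(\ref{mom}) prescribes the mean of $\tau$, which can be set by rescaling,
and the relative variance
\[
\zeta={\rm var}(\tau)/\langle\tau\rangle^2=d_1^2/d_2-1 .
\]
Use the density (\ref{lag}) with $r=2$ and two consecutive zeros in
$[2\ell-4\pi,2\ell]$. They are at most $2\pi$ apart, so the relative variance
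is at most $\pi^2/(2\ell-4\pi)^2$. The density $e^{-y}$ has relative variance
$1$. By continuity, a mixture of the two attains any $\zeta\le1$ for which
$2\ell\ge4\pi+\pi/\sqrt\zeta$. The resulting scheme has
$s\le2\ell-3+\deg P$.

For general processes take $P=1-z/n$, as Eq.~(\ref{in1}) permits. Then
$d_k=1-k/n$ and $\zeta=1/[n(n-2)]$, which lies between $(n-1)^{-2}$ and $1$.
The choice $\ell=\lceil\pi(N+2)/2\rceil$ gives
\begin{equation}
s<\pi(N+2).
\end{equation}
This covers, for instance, any truncation of the multi-step Malthus-Verhulst
process of Ref.~\cite{dickman}.

Under detailed balance take $P=[(A-z)^2+n]/4n$ with $A=\sqrt{3n}$, as
Eq.~(\ref{in2}) permits. Then $d_1=1-A/2n$, $d_2=1-A/n+1/2n$, and
$\zeta=1/(4nd_2)$, which lies between $1/4n$ and $1/2$. The choice
$\ell=\lceil\pi(\sqrt n+2)\rceil$ gives
\begin{equation}
s<2\pi\sqrt N+14 .
\end{equation}
For the coagulation process of Ref.~\cite{dickman}, truncated at $100$ states,
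a step requires at most $75$ tridiagonal solves. It is stochastic for every
input rate and every $\Delta t$.

In summary, for a ME with a given number of states, high order, unconditional
positivity and rate-independent accuracy can be had together in a linear
scheme. With the schemes of Theorem 1, $\lceil\delta^{-1/q}\rceil$ steps reach
any prescribed time with error at most $\delta$, however stiff the problem. The
number of stages per step cannot be reduced by more than a constant factor. A
step does cost more than an FI step, so the advantage lies with problems whose
rates vary over a range that is large compared with the number of states. The
results assume time-independent rates and exact arithmetic. We have not
optimized $C_q$, nor analyzed rounding errors in the weights $\gamma_k$, which
are of both signs.

\end{document}
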